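\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem*{Theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand\dist{\operatorname{dist}}

\begin{document}

\title[The Mazur--Ulam theorem for invariant metrics]{The Mazur--Ulam theorem for translation-invariant metrics on Banach spaces without the Radon--Nikod\'ym property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An old question asks whether surjective isometries are still affine when the norm of a Banach space is replaced by a translation-invariant metric with the same topology. The answer is known to be positive under the Radon--Nikod\'ym property. We show that the absence of bounded $\delta$-trees is enough. Our main result concerns the much larger class of spaces in which $L_1$ does not sign-embed, which includes $c_0$ and every other space not containing $\ell_1$. There we give a positive answer under a directional condition on small balls, in particular for all metrics that are Lipschitz equivalent to the norm. We also prove that every invariant length metric inducing the topology of such a space comes from a norm. The question is not settled here in full generality.
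\end{abstract}

\subjclass[2020]{Primary: 46B04, 46A16. Secondary: 46B22, 46B80, 46G10.}
\keywords{Mazur--Ulam theorem, translation-invariant metric, length metric, sign-embedding, uniformly Lipschitz group.}

\maketitle

\section{Introduction}

A basic theme in the geometry of Banach spaces is that the metric alone determines the linear structure. The starting point is the following result.

\begin{Theorem}[S.~Mazur and S.~Ulam, \cite{MU}, 1932]
Every surjective isometry between real normed spaces is affine.
\end{Theorem}

A \emph{metric linear space} is a real vector space with a translation-invariant metric $d$ for which the vector operations are continuous. We write $|x|=d(x,0)$. The question whether the Mazur--Ulam theorem extends to such spaces goes back to Banach's book \cite{Ba}; see also \cite[Chapter 9]{Ro2}. Z.~Charzy\'nski \cite{Ch} answered it positively in finite dimensions. Later work has mainly followed two lines.

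The first line restricts the behaviour of the metric along rays. S.~Rolewicz \cite{Ro1} treated locally bounded spaces in which $t\mapsto|tx|$ is concave on $[0,\infty)$. Growth conditions such as $|2x|\geq c|x|$ with $c>1$ are studied in \cite{Wo,Ve,Ta}. The second line allows every metric and restricts the space. P.~Mankiewicz \cite{Ma1,Ma2} obtained a positive answer for locally convex spaces with the strong Krein--Milman property, which asks for extreme points in all non-empty closed bounded sets. For Banach spaces this is the Radon--Nikod\'ym property \cite{HM}.

Neither approach covers all metrics on $c_0$ that are Lipschitz equivalent to the norm. Indeed, $c_0$ fails the Radon--Nikod\'ym property, and
\[
|x|=\|x\|+3\sup_n\dist(x_n,2^{-n}\Z)\qquad(x\in c_0)
\]
satisfies $\|x\|\leq|x|\leq4\|x\|$, although $|2x|=\frac12|x|$ for each of the vectors $x=2^{-n-1}e_n$. We solve the problem for all Lipschitz equivalent metrics, and for many others, on a class of spaces which contains $c_0$.

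Throughout, $(X,\|\cdot\|)$ is a real Banach space. A metric on $X$ is \emph{admissible} if it is translation-invariant and induces the norm topology. For such a metric we put
\[
R(x)=\sup\{\|y\|\colon |y|\leq|x|\}\in[0,\infty].
\]
Thus $R(x)\to0$ as $x\to0$. We call a vector $v$ \emph{regular} if
\begin{equation}\label{E:regular}
\liminf_{t\downarrow0}\frac{R(tv)}{t}<\infty.
\end{equation}
Every vector is regular if there are a constant $C$ and positive null sequences $(a_n)$, $(r_n)$ such that
\[
\{x\colon\|x\|\leq a_n\}\subseteq\{x\colon|x|\leq r_n\}\subseteq\{x\colon\|x\|\leq Ca_n\}.
\]
This holds, for instance, if $|x|$ is comparable with $\|x\|^\alpha$ near the origin for some $0<\alpha\leq1$. If we only know that $|x|\geq c\|x\|$ near the origin with some $c>0$, then $v$ is regular as soon as $|tv|=O(t)$ as $t\downarrow0$.

We need two notions from Banach space theory. For $\delta>0$, a \emph{$\delta$-tree} is a family $(x_s)$, indexed by the finite sequences of zeros and ones, such that $x_s=\frac12(x_{s0}+x_{s1})$ and $\|x_{s0}-x_s\|\geq\delta$ for all $s$. A \emph{sign} is an element of $L_1=L_1[0,1]$ with values in $\{-1,0,1\}$. We say that $L_1$ \emph{sign-embeds} in $X$ if there are a bounded linear operator $T\colon L_1\to X$ and a $\delta>0$ such that $\|Ts\|\geq\delta\|s\|_1$ for every sign $s$. This notion is due to H.~P.~Rosenthal \cite{Ros}; we do not require $T$ to be injective. Finally, a \emph{length metric} is one for which the distance between two points is the infimum of the lengths of the paths joining them.

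\begin{theorem}\label{T:main}
Let $d$ be an admissible metric on a real Banach space $X$, let $Y$ be any metric linear space, and let $\phi\colon(X,d)\to Y$ be a surjective isometry. Then $\phi$ is affine in each of the following cases.
\begin{itemize}
\item[(i)] $X$ contains no bounded $\delta$-tree for any $\delta>0$.
\item[(ii)] $L_1$ does not sign-embed in $X$, and the regular vectors span a dense subspace of $X$.
\item[(iii)] $L_1$ does not sign-embed in $X$, and $d$ is a length metric.
\end{itemize}
\end{theorem}

Part (i) is a modest extension of the Banach space case of Mankiewicz's theorem. Spaces with the Radon--Nikod\'ym property have no bounded $\delta$-trees, and J.~Bourgain and Rosenthal \cite{BR1} showed that the converse fails. Parts (ii) and (iii) reach many more spaces. By another theorem of these authors \cite{BR2}, a space in which $L_1$ sign-embeds contains an isomorphic copy of $\ell_1$. Hence (ii) and (iii) apply to $c_0$, to $C(K)$ for every scattered compact space $K$, and to the compact operators on a Hilbert space.

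The argument for (ii) also gives a statement in which no second metric appears.

\begin{theorem}\label{T:group}
Suppose that $L_1$ does not sign-embed in $X$. Let $G$ be a group of bijections of $X$ which contains all translations and satisfies
\[
\|g(x)-g(y)\|\leq C\|x-y\|\qquad(g\in G,\ x,y\in X)
\]
with some constant $C$. Then every element of $G$ is affine.
\end{theorem}

In finite dimensions, admissible length metrics come from norms. This is the commutative case of V.~N.~Berestovskii's description of homogeneous length metrics \cite{Be}. Part (iii) rests on the following extension.

\begin{theorem}\label{T:length}
If $L_1$ does not sign-embed in $X$, then every admissible length metric on $X$ is induced by an equivalent norm. This conclusion fails whenever $X$ contains an isomorphic copy of $L_1$.
\end{theorem}

Let us describe the method. We attach to the isometry group a quantity $p(v)$, the largest speed at which the group can make a line with direction $v$ travel. It is homogeneous by construction, and the difficulty is to show that it is invariant. The chain rule is not available, since the image of a line may be nowhere differentiable. Instead, we approximate half of a chord of the image curve by a sum of increments which use at most half of the parameter interval. This is a form of Lyapunov's convexity theorem. The connection between that theorem and sign-embeddings, and the exhaustion argument that we use for it, are known; see \cite{Ros} and V.~M.~Kadets and M.~M.~Popov \cite{KP}.

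Section 2 contains the proofs. Section 3 gives two consequences and describes the cases that we could not decide.

\section{Proofs}

Lebesgue measure on $[0,1]$ is denoted by $\mu$, and the indicator function of a set $A$ by $\one_A$. We start with the statement about chords.

\begin{lemma}\label{L:chord}
Suppose that $L_1$ does not sign-embed in $X$. Let $N\colon X\to[0,\infty)$ be continuous and subadditive, with $N(0)=0$. Let $\gamma\colon[0,1]\to X$ be Lipschitz with respect to the norm, and assume that
\begin{equation}\label{E:speed}
N(\gamma(b)-\gamma(a))\leq M(b-a)\qquad(0\leq a\leq b\leq1).
\end{equation}
Then $w=\gamma(1)-\gamma(0)$ satisfies
\[
N(tw)\leq Mt\qquad(t\geq0).
\]
\end{lemma}

\begin{proof}
Since $\gamma$ is Lipschitz, the formula $T\one_{(a,b]}=\gamma(b)-\gamma(a)$ defines a bounded linear operator on the step functions, and hence on $L_1$. By \eqref{E:speed} and subadditivity,
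\begin{equation}\label{E:sets}
N(T\one_A)\leq M\mu(A)
\end{equation}
whenever $A$ is a finite union of intervals. By the continuity of $N$ and $T$, the same holds for every measurable set $A$.

Fix $\varepsilon>0$. We claim that every set $B$ of positive measure supports a non-zero sign $s$ with
\begin{equation}\label{E:small}
\|Ts\|\leq\varepsilon\|s\|_1.
\end{equation}
The function $\theta(t)=\mu(B\cap[0,t])/\mu(B)$ carries the normalized measure of $B$ to $\mu$. Therefore the operator $Jf=(f\circ\theta)\one_B$ multiplies $L_1$-norms by $\mu(B)$ and sends signs to signs supported in $B$. If the claim failed, we would have $\|TJs\|\geq\varepsilon\mu(B)\|s\|_1$ for all signs $s$, contrary to the hypothesis on $X$.

Now let $A$ be measurable. Choose a maximal family of non-zero signs which satisfy \eqref{E:small} and have pairwise disjoint supports in $A$. The family is countable, and by the claim its supports cover $A$ up to a null set. Its sum is therefore a sign $s$ with $s^2=\one_A$ and $\|Ts\|\leq\varepsilon$. The functions $\frac12(\one_A\pm s)$ are the indicators of two sets which partition $A$. Taking one of smaller or equal measure, we obtain a set $A'$ with
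\begin{equation}\label{E:half}
\mu(A')\leq\tfrac12\mu(A),\qquad \big\|T\one_{A'}-\tfrac12T\one_A\big\|\leq\tfrac12\varepsilon.
\end{equation}

Put $A_0=[0,1]$ and $A_{k+1}=A_k'$. Since $T\one_{A_0}=w$, induction on $k$ and \eqref{E:half} give
\[
\mu(A_k)\leq2^{-k},\qquad\|T\one_{A_k}-2^{-k}w\|\leq\varepsilon.
\]
We keep $k$ fixed and let $\varepsilon$ tend to zero. Then \eqref{E:sets} and the continuity of $N$ yield $N(2^{-k}w)\leq2^{-k}M$. Subadditivity gives the assertion for all dyadic rationals $t\geq0$, and continuity gives it for all $t\geq0$.
\end{proof}

Next, let $G$ be a group of bijections of $X$ which contains the translations. We define
\[
N_G(v)=\sup_{g\in G}\|g(v)-g(0)\|\qquad(v\in X),
\]
and we assume that
\begin{equation}\label{E:equi}
\lim_{v\to0}N_G(v)=0.
\end{equation}
Composing with translations, we see that
\[
N_G(x-y)=\sup_{g\in G}\|g(x)-g(y)\|\qquad(x,y\in X).
\]
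Hence $N_G$ is even and subadditive, $N_G(v)\geq\|v\|$, and
\begin{equation}\label{E:inv}
N_G(g(x)-g(y))=N_G(x-y)\qquad(g\in G,\ x,y\in X).
\end{equation}
By \eqref{E:equi} and the inequality $N_G(v)\leq nN_G(v/n)$, the function $N_G$ is finite. It is also continuous, because $|N_G(x)-N_G(y)|\leq N_G(x-y)$. Put
\[
p(v)=\sup_{t>0}\frac{N_G(tv)}{t},\qquad X_G=\{v\in X\colon p(v)<\infty\}.
\]
The function $p$ is subadditive and absolutely homogeneous, and $p(v)\geq\|v\|$. Thus $X_G$ is a linear subspace and $p$ is a norm on it. We also have
\begin{equation}\label{E:liminf}
p(v)=\liminf_{s\downarrow0}\frac{N_G(sv)}{s}.
\end{equation}
Indeed, for $t,s>0$ write $t=ks+r$ with an integer $k\geq0$ and $0\leq r<s$. Then
\[
N_G(tv)\leq t\,\frac{N_G(sv)}{s}+N_G(rv),
\]
and the last term tends to zero with $s$. This proves one inequality in \eqref{E:liminf}, and the other is trivial.

\begin{lemma}\label{L:group}
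Suppose that $L_1$ does not sign-embed in $X$, and let $G$ be a group of bijections of $X$ which contains the translations and satisfies \eqref{E:equi}. If $X_G$ is dense in $X$, then every element of $G$ is affine.
\end{lemma}

\begin{proof}
Fix $g\in G$ and $x\in X$, and put $F(v)=g(x+v)-g(x)$. For $v\in X_G$ consider the curve $\gamma(t)=g(x+tv)$. By \eqref{E:inv},
\[
\|\gamma(b)-\gamma(a)\|\leq N_G(\gamma(b)-\gamma(a))=N_G((b-a)v)\leq p(v)(b-a)
\]
for $0\leq a\leq b\leq1$. Lemma \ref{L:chord} gives $N_G(tF(v))\leq tp(v)$ for all $t\geq0$. In other words,
\begin{equation}\label{E:contract}
p(g(x+v)-g(x))\leq p(v)\qquad(v\in X_G).
\end{equation}

Inequality \eqref{E:contract} holds for every element of $G$ and every base point. Both $F$ and $F^{-1}$ belong to $G$ and fix the origin. Hence they map $X_G$ into itself and do not increase $p$-distances there. So $F$ restricts to a surjective isometry of the normed space $(X_G,p)$. By the Mazur--Ulam theorem, which does not require completeness, this restriction is linear. In particular,
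\begin{equation}\label{E:jensen}
g(x+v)+g(x-v)=2g(x)
\end{equation}
for $v\in X_G$. The map $g$ is continuous by \eqref{E:equi}, so \eqref{E:jensen} holds for all $v\in X$. As $x$ was arbitrary, $g$ preserves midpoints. Being continuous, it is affine.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:group}]
We have $N_G(v)\leq C\|v\|$. Thus \eqref{E:equi} holds and $X_G=X$, and Lemma \ref{L:group} applies.
\end{proof}

We turn to length metrics.

\begin{proof}[Proof of Theorem \ref{T:length}]
Suppose that $L_1$ does not sign-embed in $X$, and let $d$ be an admissible length metric. Choose $r>0$ such that $|y|\leq r$ implies $\|y\|\leq1$. If $0<|x|\leq r$ and $n=\lfloor r/|x|\rfloor$, then $|nx|\leq r$. Therefore
\begin{equation}\label{E:local}
\|x\|\leq\frac1n\leq\frac2r\,|x|.
\end{equation}

Let $w\in X$ and $M>|w|$. There is a path from $0$ to $w$ whose $d$-length is at most $M$. Parametrizing it proportionally to arc length, we obtain $\gamma\colon[0,1]\to X$ with
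\[
|\gamma(b)-\gamma(a)|\leq M(b-a)\qquad(0\leq a\leq b\leq1).
\]
Applying \eqref{E:local} on short subintervals, we see that $\gamma$ is Lipschitz with respect to the norm. Lemma \ref{L:chord}, with $N=|\cdot|$, gives $|tw|\leq tM$ for $t\geq0$. Letting $M$ decrease to $|w|$, we get $|tw|\leq t|w|$. For $t>0$, the same inequality with $tw$ and $1/t$ in place of $w$ and $t$ shows that equality holds. Thus $|\cdot|$ is a norm. It is equivalent to $\|\cdot\|$ because it induces the same topology.

For the second assertion, let $J\colon L_1\to X$ be linear with
\[
\|f\|_1\leq\|Jf\|\leq C\|f\|_1\qquad(f\in L_1).
\]
Let $\Lambda$ be the group of integer-valued functions in $L_1$, and define
\[
|x|=\inf_{f\in\Lambda}\big(C\|f\|_1+2C\|x-Jf\|\big).
\]
This function is even and subadditive, and $\|x\|\leq|x|\leq2C\|x\|$. Hence it defines an admissible metric. For $f\in\Lambda$, the path $t\mapsto J(f\one_{[0,t]})$ joins $0$ to $Jf$ and has length at most $C\|f\|_1$. The segment from $Jf$ to $x$ has length at most $2C\|x-Jf\|$. So the metric is a length metric.

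Now let $w=J\one_{[0,1]}$. Then $|w|\leq C$. On the other hand, $\|\frac12w-Jf\|\geq\frac12$ for every $f\in\Lambda$, whence $|\frac12w|\geq C$. Therefore $|\cdot|$ is not a norm.
\end{proof}

We can now prove the main theorem. Case (i) uses conjugated point reflections, as in the usual proofs of the Mazur--Ulam theorem (see \cite{Va}), and is a quantitative variant of the extreme point approach of \cite{Ma2}.

\begin{proof}[Proof of Theorem \ref{T:main}]
Let $G$ be the group of all surjective isometries of $(X,d)$. It contains the translations and the map $x\mapsto-x$. Since $|g(v)-g(0)|=|v|$ for $g\in G$, we have
\begin{equation}\label{E:NR}
N_G(v)\leq R(v)\qquad(v\in X).
\end{equation}
In particular, \eqref{E:equi} holds. We first show in each case that $G$ consists of affine maps.

Assume (i). Let $G_0$ be the stabilizer of the origin in $G$, and put
\[
D(u)=\sup_{g\in G_0}|g(u)+g(-u)|\leq2|u|\qquad(u\in X).
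\]
For $g,h\in G_0$ we have
\begin{align*}
|g(h(u))+g(-h(u))|&\leq|g(h(u))+g(h(-u))|+|g(-h(u))-g(h(-u))|\\
&\leq D(u)+|h(u)+h(-u)|\leq2D(u).
\end{align*}
Thus $D(h(u))\leq2D(u)$.

Suppose that $D(v)>0$ for some $v$, and let $O$ be the $G_0$-orbit of $v$. This set is symmetric, and it is bounded in norm by $N_G(v)$. By the preceding estimate, $D(u)\geq D(v)/2$ for every $u\in O$. Choose $\delta>0$ such that $\|z\|<\delta$ implies $|z|\leq D(v)/3$.

Given $u\in O$, pick $g\in G_0$ with $|g(u)+g(-u)|>D(v)/3$, and define
\[
k(x)=g^{-1}\big(g(u)+g(-u)-g(x)\big)\qquad(x\in X).
\]
Then $k\in G$, and $k$ interchanges $u$ and $-u$. The point $z=k(0)$ satisfies $|z|=|g(u)+g(-u)|$, so $\|z\|\geq\delta$. The map $x\mapsto k(x)-z$ belongs to $G_0$, and it sends $-u$ to $u-z$ and $u$ to $-u-z$. Consequently both $u-z$ and $u+z$ lie in $O$. Since every point of $O$ can be split in this way, $O$ contains a $\delta$-tree, a contradiction.

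Hence $D$ vanishes, that is, every element of $G_0$ is odd. Applying this to the maps $v\mapsto g(x+v)-g(x)$, we obtain \eqref{E:jensen} for all $g\in G$ and $x,v\in X$. By continuity, every $g\in G$ is affine.

Assume (ii). By \eqref{E:regular}, \eqref{E:liminf} and \eqref{E:NR}, every regular vector belongs to $X_G$. So the subspace $X_G$ is dense, and Lemma \ref{L:group} applies.

Assume (iii). By Theorem \ref{T:length} the metric comes from a norm, and the Mazur--Ulam theorem applies.

It remains to pass from $G$ to $\phi$. Fix $x\in X$. The reflection $y\mapsto2\phi(x)-y$ is an isometry of $Y$, so
\[
g(u)=\phi^{-1}\big(2\phi(x)-\phi(u)\big)
\]
defines an element of $G$. It is an affine involution whose only fixed point is $x$. An affine involution fixes $\frac12(u+g(u))$ for every $u$, and therefore $g(u)=2x-u$. This means that
\[
\phi(2x-u)+\phi(u)=2\phi(x)\qquad(x,u\in X).
\]
Thus $\phi$ preserves midpoints. It is continuous, and hence affine.
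\end{proof}

\section{Remarks and open problems}

Theorem \ref{T:main} makes no assumption on the target space, not even local convexity. Its most concrete special case reads as follows.

\begin{corollary}\label{C:l1}
Let $X$ be a real Banach space which contains no isomorphic copy of $\ell_1$. Let $d$ be an admissible metric on $X$ such that, near the origin,
\[
c\|x\|^\alpha\leq|x|\leq C\|x\|^\alpha
\]
with constants $c,C>0$ and $0<\alpha\leq1$. Then every isometry of $(X,d)$ onto a metric linear space $Y$ is affine. In particular, every metric linear space isometric to $(X,d)$ is linearly homeomorphic to $X$.
\end{corollary}

\begin{proof}
By \cite{BR2}, $L_1$ does not sign-embed in $X$. For small $x$ we have $R(x)\leq(C/c)^{1/\alpha}\|x\|$, so every vector is regular. Apply Theorem \ref{T:main}(ii).
\end{proof}

Theorem \ref{T:group} leads to a characterization of the affine maps among all bijections. The condition in it involves the whole generated group. A bound for the map and its inverse alone would only say that the map is bi-Lipschitz.

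\begin{corollary}
Suppose that $L_1$ does not sign-embed in $X$. For a bijection $\phi$ of $X$ the following are equivalent.
\begin{itemize}
\item[(a)] The group generated by $\phi$ and the translations is uniformly Lipschitz.
\item[(b)] $\phi$ is an isometry of some translation-invariant metric which is Lipschitz equivalent to the norm.
\item[(c)] $\phi(x)=Ax+b$, where $b\in X$ and $A$ is an invertible bounded linear operator with $\sup_{n\in\Z}\|A^n\|<\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
If (a) holds, then $\phi$ is affine by Theorem \ref{T:group}. Its linear part belongs to the group in question, and this gives (c). If (c) holds, then $\phi$ is an isometry of the equivalent norm $\sup_{n\in\Z}\|A^nx\|$, which gives (b). Finally, under (b) the whole generated group preserves the given metric, and (a) follows.
\end{proof}

Two cases of the problem for Banach spaces are left open by our results.

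First, we do not know whether the regularity condition can be dropped from Theorem \ref{T:main}(ii), even for $X=c_0$. By Lemma \ref{L:group}, the isometry group $G$ of a counterexample would have to satisfy $N_G(tv)/t\to\infty$ as $t\downarrow0$ for every $v$ outside some proper closed subspace.

Second, we do not know whether Theorem \ref{T:group} or Corollary \ref{C:l1} holds for $L_1$ or for $C[0,1]$. Lemma \ref{L:chord} is false in these spaces, by the second part of Theorem \ref{T:length} and the proof of its first part. A positive answer there would therefore need a different argument.

\end{document}
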